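# Doubly exponential convergence of chaotic integrals in any dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the escape rate of a real analytic expanding repeller, in any dimension $d$, can be computed from the stabilities of its orbits of period up to $n$ with error $\exp(-e^{cn})$. From the same list the Fredholm determinant gives $\exp(-cn^{1+1/d})$. The method is not given the map, the positions of the orbits, or the dimension, and its cost is polynomial in the number of digits. For $d\ge2$ no method using these orbits can converge faster than doubly exponentially on all repellers.

# Introduction

Long time averages of a chaotic system can be extracted from its periodic orbits. The number of orbits grows exponentially with the period, so only the short ones are ever available. We ask how much accuracy a finite list of them contains.

A simple example of an average is the escape rate $\gamma$ of a map $f$. A cycle expansion [1] starts from the symbolic code $w$ of each orbit of period $|w|\le n$, together with its stability. Bauer and Mainieri [2] compared several ways of processing this list for the parabola repeller, and found the Fredholm determinant to be by far the best. For an analytic expanding map in $d$ dimensions its error is

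$$O\big(\exp(-cn^{1+1/d})\big),\tag{1}$$

and this power of $n$ cannot in general be raised [3, 4]. Exponentially many orbits thus yield about $n^2$ digits in one dimension, and fewer in higher dimensions.

We will show that the list contains exponentially many digits. By a *repeller* we mean an infinite, compact, locally maximal invariant set on which a real analytic map is expanding and topologically mixing. It is coded by a sufficiently fine Markov partition. No conformality or genericity is assumed. Of each orbit we need only the number $\Lambda_w=|\det Df^{|w|}(x_w)|$.

**Theorem.** *There is an algorithm that takes the transition matrix and the pairs $(w,\ln\Lambda_w)$ with $|w|\le n$, and returns a number $\gamma_n$ in $2^{O(n)}$ bit operations. For every repeller there is a $c>0$ such that, for all large $n$,*

$$|\gamma_n-\gamma|\le\exp(-e^{cn}).\tag{2}$$

*Conversely, for each $d\ge2$ and each rule that assigns numbers $\gamma_n$ to such lists, there is a repeller in $d$ dimensions for which, infinitely often,*

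$$|\gamma_n-\gamma|\ge\exp(-C2^n).\tag{3}$$

The rate (2) also holds for averages of analytic observables, such as $\langle x^2\rangle$, when their sums along the orbits are included in the list.

First we will use shadowing to estimate the local weight of the system. Then we will show that an analytic function that is small on the repeller also varies little there, and that the weight obeys a finite analytic recurrence. The algorithm alternates between fitting this recurrence and correcting the fit by shadowing. We end by comparing it with earlier work and giving the example that proves (3).

# Computing the escape rate

Let $\Sigma$ be the set of admissible one-sided sequences on $s\ge2$ symbols, $\sigma$ the shift, and $[w]$ the set of sequences starting with $w$. Concatenations are understood to be admissible. After replacing $f$ by a fixed iterate, which only changes constants, we may assume that $0^\infty\in\Sigma$.

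For a fine Markov partition the inverse branches extend to complex balls [3, 5]. Each symbol $a$ has a ball $B_a$, which we identify with the unit ball of a norm on $\mathbb C^d$. For each admissible pair $ab$ there is a holomorphic branch $\psi_a:B_b\to B_a$, and for some $\theta<1$

$$\psi_a(B_b)\subset\theta B_a,\qquad\|D\psi_a\|\le\theta,\qquad\det D\psi_a\ne0.\tag{4}$$

For the parabola $4.5\,x(1-x)$ of reference [2], the binary code already satisfies (4), with the disc $|x-\frac12|<\frac59$ and $\theta=0.93$.

Let $X$ be the disjoint union of the balls, $\psi_u$ the composition of branches along a word $u$, and $\pi:\Sigma\to X$ the coding map, so that $\pi(u\omega)=\psi_u(\pi\omega)$. Put $K=\pi(\Sigma)$. We call a real function $g$ on $\Sigma$ *analytic* if $g(a\omega)=G_a(\pi\omega)$ with each $G_a$ bounded and holomorphic. Define

$$\Gamma_p(g)=\sum_{|u|=p}\exp\sum_{j<p}g(\sigma^ju0^\infty).\tag{5}$$

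By the Ruelle–Perron–Frobenius theorem [6, 7] there is a $\kappa<1$ with

$$\ln\frac{\Gamma_{p+1}(g)}{\Gamma_p(g)}=P(g)+O(\kappa^p),\tag{6}$$

where $P$ is the pressure. For $g=-\ln|\det Df|$, the sum (5) is comparable to the volume that survives $p$ iterations, so $\gamma=-P(g)$. The sum of this $g$ around the cycle $w$ is $S_wg=-\ln\Lambda_w$. Our task is therefore to compute $P(g)$ from the numbers $S_wg$, and we will do it for any analytic $g$.

Write $\operatorname{var}_j\chi$ for the largest change of $\chi$ between sequences that share their first $j$ symbols, and set

$$|\chi|_\beta=\sup_{j\ge0}\beta^{-j}\operatorname{var}_j\chi,\qquad|\chi|_\infty=\sup|\chi|.\tag{7}$$

The letter $C$ denotes constants that depend only on the system and on $g$.

**Shadowing.** Adding $h-h\circ\sigma$ to a weight changes neither its cycle sums nor its pressure, so we first choose a representative. Fix words $\lambda(a),\lambda'(a)$ of a common length $\nu$ such that $0\lambda(a)a$ and $a\lambda'(a)0$ are admissible. Let $\omega^{(j)}$ be $\omega$ preceded by the last $j$ symbols of $\cdots000\lambda(\omega_0)$, and put

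$$\Pi\chi=\chi+h-h\circ\sigma,\qquad h(\omega)=\sum_{j\ge1}\big(\chi(\omega^{(j)})-\chi(0^\infty)\big).\tag{8}$$

This representative can be estimated from two cycles; compare the barrier function and messenger orbits of Drach and Kaloshin [8]. For a word $w$ with first symbol $a$ and last symbol $b$, let $w^*=0^{2m}\lambda(a)w\lambda'(b)$. Define

$$\Pi_m\chi(\omega)=S_{(\omega_0\cdots\omega_m)^*}\chi-S_{(\omega_1\cdots\omega_m)^*}\chi.\tag{9}$$

This uses periods up to $3m+2\nu+1$, and for every $\beta\in(0,1)$

$$|\Pi\chi-\Pi_m\chi|_\infty\le\frac{5\beta^m}{1-\beta}\,|\chi|_\beta.\tag{10}$$

To see this, pair the terms of the two cycles that start in $\omega_1\cdots\omega_m\lambda'(\omega_m)0^m$. Paired sequences agree to the end of the block of $2m$ zeros, so their differences add up to at most $\beta^m|\chi|_\beta/(1-\beta)$. The remaining terms of the first cycle approximate $\chi(\omega^{(j)})$ for $0\le j\le m+\nu$. Those of the second approximate $\chi((\sigma\omega)^{(j)})$ for $1\le j\le m+\nu$. Each of these two errors obeys the same bound, as does each of the two omitted tails in (8). This proves (10).

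Put $\varphi=\Pi g$. The series (8) for $g$ converges uniformly on the complex balls, so $\varphi$ is analytic. It has the same cycle sums as $g$. Hence $\Pi_m\varphi=\Pi_mg$ and, by (10), $\Pi\varphi=\varphi$. From now on take $m=\lfloor n/4\rfloor$. For large $n$ the list determines

$$\varphi_0=\Pi_m\varphi,\qquad|\varphi_0-\varphi|_\infty\le C\theta^m.$$

To improve on this we will apply (10) to the error of an approximation. For that the error must be small in $|\cdot|_\beta$, and not only in $|\cdot|_\infty$.

**Small analytic functions.** We claim that there is an $\alpha$ with the following property. *If $F$ is holomorphic, $|F|\le1$ on $X$, and $|F|\le\varepsilon\le\frac12$ on $K$, then*

$$|F\circ\pi|_\theta\le C\varepsilon\,\big(\ln(1/\varepsilon)\big)^\alpha.\tag{11}$$

This is an inequality of Markov type. For polynomials on the middle thirds set such an inequality is due to Białas and Volberg [9]. Here $K$ may be contracted at different rates in different directions, or lie in a subvariety.

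Let $Z$ be the smallest complex analytic subset of $X$ containing $K$. By minimality the branches map $Z$ into itself. We first show that $Z$ is a manifold. Take an irreducible component of least dimension $\ell$. It contains a point $x\in K$ at which $Z$ is smooth, for otherwise the other components and the singular set would form a smaller analytic set containing $K$. Every ball $B_b$ is mapped into a small neighborhood of $x$ by some $\psi_u$. As $\psi_u$ is locally invertible, $Z\cap B_b$ lies in a closed $\ell$-dimensional submanifold of $B_b$. Its components have dimension at least $\ell$, so they are components of that submanifold.

Thus $Z$ is a manifold of dimension $\ell$, and $\ell\ge1$ because $K$ is infinite. By minimality, for each connected component $Z'$ the set $K\cap Z'$ lies in no proper analytic subset of $Z'$. In particular every component meets the compact set $K$, so there are finitely many.

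Put $Z_j=\bigcup_{|u|=j}\psi_u(Z)$, with $Z_0=Z$. These sets decrease, and $Z_j$ lies within $2\theta^j$ of $K$. The branches are local biholomorphisms of $Z$. By compactness and iteration there are therefore $r_0,\rho\in(0,1)$ such that $Z_j$ contains every point of $Z$ within $r_0\rho^j$ of $K$.

For a bounded continuous plurisubharmonic function $U$ on $Z$, write $M_j=\sup_{Z_j}U$. There is an integer $L\ge2$, independent of $U$, such that

$$M_0-M_L\le\tfrac L2\,(M_0-M_1).\tag{12}$$

Suppose not. Then for every $L$ there is a counterexample $U_L$, which we normalize so that $M_0=0$ and $M_L=-L$. It has $M_1>-2$, and $Z_1$ is relatively compact in $Z$. On a connected manifold, a sequence of nonpositive plurisubharmonic functions either tends locally uniformly to $-\infty$ or has a subsequence converging in $L^1_{\rm loc}$ [10]. So on some component $Z'$ a subsequence converges to a plurisubharmonic function $U_\infty\not\equiv-\infty$.

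Take $x\in K\cap Z'$ and a coordinate ball $|z|<1$ centered at $x$. We have $U_L\le-L$ for $|z|\le c_x\rho^L$, with $c_x>0$ independent of $L$. The maximum of $U_L$ on $|z|\le r$ is convex in $\ln r$, so

$$U_L(z)\le\frac{-L}{\ln(c_x\rho^L)}\ln|z|\qquad\text{for }c_x\rho^L\le|z|<1.$$

In the limit, $U_\infty(z)\le\ln|z|/\ln(1/\rho)$. The Lelong number of $U_\infty$ is thus at least $1/\ln(1/\rho)$ on all of $K\cap Z'$. Siu's theorem [11] says that the points where the Lelong number is at least a given positive constant form an analytic set. This set is proper, since $U_\infty\not\equiv-\infty$. That contradicts the minimality of $Z$ and proves (12).

Now apply (12) to $\max_{|u|=j}U\circ\psi_u$. With $\Delta_j=M_j-M_{j+1}\ge0$ it reads

$$\Delta_j+\dots+\Delta_{j+L-1}\le\tfrac L2\Delta_j.$$

One of the $L-1$ terms after $\Delta_j$ is therefore at most $\Delta_j/2$. We obtain indices $0=j_0<j_1<\cdots$, with gaps less than $L$, such that $\Delta_{j_t}\le2^{-t}\Delta_0$. Summing the last display over $j_t,j_{t+1},\dots$ gives

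$$M_{tL}-\max_KU\le L2^{-t}\Delta_0.$$

Take $U=\max(\ln|F|,\ln\varepsilon)$, for which $\Delta_0\le\ln(1/\varepsilon)$, and the least $t$ with $2^t\ge L\ln(1/\varepsilon)$. Then $|F\circ\psi_u|\le e\varepsilon$ on $Z$ whenever $|u|=tL$. By Cauchy's estimate on $Z$, these functions have Lipschitz constant at most $C\varepsilon$ on $K$. Hence $|F\circ\pi|_\theta\le C\varepsilon\theta^{-tL}$, which is (11) with $\alpha=L\log_2(1/\theta)$.

**A recurrence for the weight.** The position $\pi\omega$ is unknown to us, so we will use values of $\varphi$ as coordinates. The idea is related to delay coordinates [12] and to the matching functions of Gogolev and Rodriguez Hertz [13].

For a nonempty word $u$ write $\varphi(u\omega)=\Phi_u(\pi\omega)$, where $\Phi_{ua}=\Phi_u\circ\psi_a$. These functions are holomorphic and uniformly bounded, and the oscillation of $\Phi_u$ on a ball is at most $C\theta^{|u|}$.

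For $x\in Z$ let $r(x)$ be the dimension of the span of all the differentials $d(\Phi_u|_Z)(x)$. The branches are locally invertible, so $r(\psi_ax)\le r(x)$. The set where $r$ is below its maximum is therefore analytic and mapped into itself by the branches. If it were nonempty it would contain $K$, since the images of any point accumulate on all of $K$. It would then be all of $Z$, which is absurd. So $r$ is constant, and $r\le d$.

Near each point of $K$ we can now choose a coordinate polydisc in $Z$ whose first $r$ coordinates are $\Phi_{v_1},\dots,\Phi_{v_r}$. On it every $\Phi_u$ is a holomorphic function $h_u$ of these $r$ coordinates alone. Finitely many such charts, shrunk by half, cover $K$.

Introduce an integer $k\ge4$ with $s^{k+1}\le\sqrt n$, and put

$$\tau=1-3/k,\qquad\beta=1-1/k,\qquad D=\big\lfloor2^{\,n/s^{k+1}}\big\rfloor.$$

Note that $D\ge2^{s^{k+1}}$, and that $\tau^{-k}$ and $\beta^{-k-1}$ are bounded. The estimates below hold for all $k\ge k_0$, where $k_0$ depends on the system but not on $n$. In particular we take $\beta\ge\theta$.

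For a word $w$ ending in $b$, let $\omega_w=w\lambda'(b)0^\infty$. Given $\omega$, let $c$ denote its first $k$ symbols, and let $c'$ denote the first $k$ symbols of $a\omega$. Define a vector $Y(\omega)$, indexed by the nonempty words $v$ of length at most $k$, by

$$Y_v(\omega)=k\tau^{-|v|}\big(\varphi(v\omega)-\varphi_0(v\omega_c)\big),\tag{13}$$

with $Y_v(\omega)=0$ if $v\omega$ is inadmissible. It has fewer than $s^{k+1}$ components. We use the maximum norm for such vectors, so $|Y|\le Ck\theta^k\le\frac12$. The same bound holds for the holomorphic extension of $Y(c\omega')$ as a function of $\pi\omega'$.

Let $(T_ay)_v=y_{va}$ for $|v|<k$, and $(T_ay)_v=0$ for $|v|=k$. For a vector of power series $H_v=\sum_ih_{v,i}y^i$ put $\|H\|=\max_v\sum_i|h_{v,i}|2^{|i|}$. Then there are series $H_{ac}$ with real coefficients such that

$$Y(a\omega)=\tau T_aY(\omega)+H_{ac}(Y(\omega)),\qquad\|H_{ac}\|\le1/k.\tag{14}$$

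For $|v|<k$, the component $v$ of $H_{ac}$ is the constant $k\tau^{-|v|}\big(\varphi_0(va\omega_c)-\varphi_0(v\omega_{c'})\big)$, which is $O(k\theta^k)$.

For $|v|=k$, note that for large $k$ the set $\pi[c]$ lies well inside one of our charts, and the words $v_i$ of that chart have length at most $k$. The required component is

$$k\tau^{-k}\Big(h_{va}\big((\varphi_0(v_i\omega_c)+\tau^{|v_i|}y_{v_i}/k)_{i\le r}\big)-\varphi_0(v\omega_{c'})\Big).$$

When $|y|\le4$, the argument of $h_{va}$ is within $4/k+C\theta^m$ of the coordinates of $\pi\omega_c$, and so stays in the chart. The expression is then $O(k\theta^k)$, by the bound on the oscillation of $\Phi_{va}$. It involves at most $d$ variables, so Cauchy's estimate bounds its norm by $2^dCk\theta^k\le1/k$. Since $Y$ is real, we may replace the coefficients by their real parts. This proves (14).

**Models.** Any real polynomials $Q_{ac}$ with $\|Q_{ac}\|\le1/k$ define a model of the system. The maps $\Psi_{ac}=\tau T_a+Q_{ac}$ send the closed unit polydisc into itself. There they have Lipschitz constant at most $1-2/k$, and second derivative at most $1/k$. So the equations

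$$\hat Y(a\omega)=\Psi_{ac}(\hat Y(\omega)),\qquad\hat\varphi(a\omega)=\varphi_0(a\omega_c)+\frac\tau k\hat Y_a(\omega)\tag{15}$$

have a unique solution with $|\hat Y|\le1$. For $j\ge k$, contraction gives $\operatorname{var}_j\hat Y\le2(1-2/k)^{j-k}$, and likewise for $Y$. Thus $|Y|_\beta$, $|\hat Y|_\beta$ and $|\hat\varphi|_\beta$ are at most $C$.

The *defect* of the model is $R(a\omega)=\Psi_{ac}(Y(\omega))-Y(a\omega)$. It controls the error:

$$|\hat\varphi-\varphi|_\infty\le|R|_\infty,\qquad|\hat\varphi-\varphi|_\beta\le Ck\big(|R|_\infty+|R|_\beta\big).\tag{16}$$

Indeed, $E=\hat Y-Y$ satisfies $E(a\omega)=W(a\omega)E(\omega)+R(a\omega)$, where $W(a\omega)$ is the mean of $D\Psi_{ac}$ on the segment from $Y(\omega)$ to $\hat Y(\omega)$. We have $|W|_\infty\le1-2/k$ and $|W|_\beta\le C$. Therefore $|E|_\infty\le\frac k2|R|_\infty$, and

$$\operatorname{var}_{j+1}E\le(1-2/k)\operatorname{var}_jE+\beta^{j+1}\big(C|E|_\infty+|R|_\beta\big).$$

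Since $(1-2/k)/\beta\le1-1/k$, induction on $j$ gives $|E|_\beta\le Ck^2(|R|_\infty+|R|_\beta)$. Finally $(\hat\varphi-\varphi)(a\omega)=\tau E_a(\omega)/k$, which yields (16).

**The iteration.** Starting from $\varphi_0$, perform the following two steps for $t=0,\dots,2D$.

*Fit.* Form $Y^t$ from (13), with $\varphi_t$ in place of $\varphi$. Among real polynomials of degree at most $3D$ with $\|Q_{ac}\|\le1/k$, choose ones that minimize

$$\max_{|w|=m}\ \max_a\ \big|\Psi_{ac}(Y^t(\omega_w))-Y^t(a\omega_w)\big|.\tag{17}$$

This is a linear program. Let $\hat\varphi$ be the weight of the resulting model.

*Correct.* Put

$$\varphi_{t+1}=\Pi_{3kD}\,\hat\varphi+\varphi_0-\Pi_m\hat\varphi.\tag{18}$$

The long cycles in the first term belong to the model. The true system enters only through $\varphi_0$.

We show by induction that $|\varphi_t-\varphi|_\infty\le\varepsilon_t$, where $\varepsilon_t=2^{-t}k^{-2}$. For $t=0$ this follows from $m\ge k$. We will use the quantity

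$$\eta=k^3D^\alpha\beta^m,\qquad\ln\eta\le3\ln k+\frac{\alpha n}{s^{k+1}}-\frac mk.$$

It tends to zero as $k\to\infty$, uniformly in $n\ge s^{2k+2}$.

Assume the bound at a step $t\le2D$. Then $|Y^t-Y|\le Ck\varepsilon_t$, so $|Y^t|\le1$. The Taylor polynomials of the $H_{ac}$ are candidates in (17), and their truncation error is at most $2^{-3D}\le\varepsilon_t$. The minimum in (17) is therefore at most $Ck\varepsilon_t$. It follows that the fitted model has $|R|\le Ck\varepsilon_t$ at every sample point $a\omega_w$.

Let $\delta=\max(|R|_\infty,\varepsilon_t)$, so that $2^{-3D}\le\delta\le2/k$. Each component of

$$R(ac\omega')=(Q_{ac}-H_{ac})(Y(c\omega'))$$

is a holomorphic function of $\pi\omega'$, bounded by $1$ on the balls that can follow $c$. Extend it by zero to the other balls and apply (11). Since the prefix $ac$ costs only a factor $\beta^{-k-1}$, we get

$$|R|_\beta\le CD^\alpha\delta.$$

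Every sequence shares its first $m$ symbols with a sample point, so $\delta\le Ck\varepsilon_t+C\beta^mD^\alpha\delta$. Because $\eta$ is small, the last term can be absorbed, and $\delta\le Ck\varepsilon_t$. By (16),

$$|\hat\varphi-\varphi|_\infty\le Ck\varepsilon_t,\qquad|\hat\varphi-\varphi|_\beta\le Ck^2D^\alpha\varepsilon_t.\tag{19}$$

The fit has made the error regular, and the correction now makes it smaller. As $\Pi\varphi=\varphi$ and $\Pi_m\varphi=\varphi_0$, equation (18) gives

$$\varphi_{t+1}-\varphi=(\Pi-\Pi_m)(\hat\varphi-\varphi)+(\Pi_{3kD}-\Pi)\hat\varphi.$$

By (10) and (19) this is at most $C\eta\varepsilon_t+Cke^{-3D}\le\varepsilon_t/4$. The induction closes, with a margin of $\varepsilon_t/4$ left for rounding.

By (19), the last model has

$$|\hat\varphi-\varphi|_\infty\le2^{-2D}.\tag{20}$$

Take $p=kD$. Using (6) for $\varphi$, and $P(\varphi)=P(g)$, we find

$$\Big|\ln\frac{\Gamma_{p+1}(\hat\varphi)}{\Gamma_p(\hat\varphi)}-P(g)\Big|\le(2p+1)2^{-2D}+C\kappa^p\le2^{-D-1}.\tag{21}$$

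**The cost.** The sums in (21) have too many terms to be added directly. Instead consider the operator on families $h=(h_c)$ of power series

$$(\mathcal Lh)_c(y)=\sum_ae^{\varphi_0(a\omega_c)+\tau y_a/k}\,h_{c'}(\Psi_{ac}(y)).\tag{22}$$

Then $\Gamma_p(\hat\varphi)=(\mathcal L^p1)_{0^k}(\hat Y(0^\infty))$. Measure a series by the sum of the absolute values of its coefficients. This norm is submultiplicative, and each component of $\Psi_{ac}$ has norm at most $1-2/k$. Hence $\mathcal L$ has norm at most $C$, and discarding the monomials of degree above $k^3D$ from its argument changes it by at most $Ce^{-2k^2D}$. Since $\Gamma_p(\hat\varphi)\ge C^{-p}$, the relative error after $p$ or $p+1$ applications is at most $C^pe^{-2k^2D}$. For large $k$ this is far below $2^{-D}$. We obtain a number $P_k$ with

$$|P_k-P(g)|\le2^{-D}\qquad\text{for }k\ge k_0.\tag{23}$$

Every polynomial used has at most $(2k^3D)^{s^{k+1}}=2^{O(n)}$ coefficients. The numbers of sample points, rounds, and terms in each cycle sum are also $2^{O(n)}$. A value of $\hat Y$ is found to $N$ bits by composing $O(kN)$ contractions, and linear programs are solvable in polynomial time.

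Rounding causes no difficulty. The centers $\varphi_0(v\omega_c)$ are rounded once and then kept fixed; we used only that they lie within $C\theta^m$ of $\varphi(v\omega_c)$. The values (18), and hence the input, are needed to $O(D)$ bits, and $2^{O(n)}$ bits suffice in (22). The total cost is $2^{O(n)}$ bit operations.

**Choosing $k$.** The threshold $k_0$ is not known, but the selection rule of Lepskii [14] removes the need for it. Compute $P_k$ for every $k\ge4$ with $s^{k+1}\le\sqrt n$. The steps make sense for $k<k_0$ too, if we put $P_k=0$ when the final logarithm is undefined. Let $I_k$ be the interval of radius $2^{-D(k)}$ about $P_k$. Take the least $\hat k$ for which $\bigcap_{k\ge\hat k}I_k$ is nonempty, and let $-\gamma_n$ be the midpoint of this intersection.

By (23), $P(g)$ belongs to every $I_k$ with $k\ge k_0$. Once $n\ge s^{2k_0+2}$ we therefore have $\hat k\le k_0$, and both $-\gamma_n$ and $P(g)$ lie in $I_{k_0}$. So

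$$|\gamma_n-\gamma|\le2^{1-D(k_0)},\qquad D(k_0)=\big\lfloor2^{\,n/s^{k_0+1}}\big\rfloor,$$

which proves (2).

Other averages follow in the same way. For an analytic observable $A$, its average in the equilibrium state of $g$ is the derivative of $P(g+bA)$ at $b=0$. This function of $b$ is analytic, and (6) is uniform for small $b$ [7]. Reconstruct $g$ and $A$ separately, as in (20), and use (22) with the variables of both models. A difference quotient with $b=2^{-\lfloor D/2\rfloor}$ gives $\langle A\rangle$ within $C2^{-D/2}\le2^{-D/3}$. Selecting $k$ with intervals of this radius again gives the rate (2).

# Conclusions

We have shown that the stabilities of the short orbits determine the escape rate with doubly exponential accuracy, and that this accuracy can be reached in polynomial time. Table 1 compares the methods. The Fredholm determinant combines all the orbits of one period into a single trace. The gain here comes from keeping them apart, each with its symbolic code.

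| Method | Error from periods up to $n$ | Period sufficient for $N$ digits |
|---|---|---|
| Trace, zeta function | $\exp(-cn)$ | $O(N)$ |
| Fredholm determinant | $\exp(-cn^{1+1/d})$ | $O(N^{d/(d+1)})$ |
| Fit and correct | $\exp(-e^{cn})$ | $O(\ln N)$ |

*Table 1: Convergence for an analytic repeller in $d$ dimensions. The constants depend on the system.*

The estimate (1) goes back to Ruelle [3] and Fried [4]. Bandtlow and Jenkinson [15] made its constants explicit, and Bandtlow, Jenkinson and Pollicott [16] applied the determinant to escape rates. A separate line of work asks how well finitely many cycles determine a weight or a map. It includes the results of Katok [17] and O'Hare [18], and recently those of Drach and Kaloshin [8] and of DeWitt, Durham, Marshall Reber and O'Hare [19]. These concern finite smoothness, with errors at best exponentially small in the period. The last two also iterate an approximate solution of the cohomological equation, and are the closest in method to ours. They work in the coordinates of a given system, which here are replaced by (13) and (14). When the map itself can be evaluated at will, the spectral methods of Wormell [20] and of Bandtlow and Slipantschuk [21] converge exponentially in the size of the basis in one dimension. They require an input that the list of stabilities does not provide.

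Our result is asymptotic. The exponent $\alpha$ comes from a compactness argument, so we have no explicit value for $c$, and we claim no advantage at the periods near ten used in reference [2]. The proof also requires expansion in all directions, and does not cover saddle-type sets.

A two-dimensional map shows that a double exponential is the limit. Let $f$ be the parabola $4.5\,x(1-x)$, let $g=-\ln|f'|$, and consider

$$(x,y)\mapsto\big(f(x),\,e^{2+u(x)}y\big),$$

where $u$ is holomorphic and bounded by $1$ on $|x|<2$, and real on the real axis. The repeller lies on $y=0$, and its escape rate is $\gamma(u)=2-P(g-u)$. Put

$$u_n(x)=2^{-n}\prod_i\Big(\frac{x-x_i}3\Big)^2,$$

where $x_i$ runs over the points of period at most $n$ for $f$. Adding $u_n$ to $u$ changes neither the positions nor the stability matrices of these orbits.

Fewer than $2^{n-j}$ of the $x_i$ have a code starting with $0^j1$, where $j<n$. They are at distance at least $4.5^{-j}/3$ from the points coded by $[0^n1]$, because after $j$ steps the two lie on opposite sides of the gap. The remaining point, $x_i=0$, is at distance at least $4.5^{-n}/3$. Since $\sum_j(j+1)2^{n-j}=O(2^n)$, we have $u_n\ge\exp(-C2^n)$ on $[0^n1]$. The equilibrium state $\mu$ of $g-u-u_n$ gives this set mass at least $e^{-Cn}$, uniformly in $u$, by the Gibbs property [6]. The variational principle then gives

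$$\gamma(u+u_n)-\gamma(u)\ge\int u_n\,d\mu\ge\exp(-C_12^n),$$

with $C_1$ independent of $u$ and $n$.

Given any rule, build $u=\sum_je_ju_{n_j}$ inductively, with $e_j\in\{0,1\}$ and $n_1<n_2<\cdots$. The list up to period $n_j$ does not depend on $e_j,e_{j+1},\dots$. We can therefore choose $e_j$ so that $\gamma_{n_j}$ misses the escape rate of the $j$th partial sum by at least $\frac12\exp(-C_12^{n_j})$. The later terms change the escape rate by at most $2^{1-n_{j+1}}$, and we choose $n_{j+1}$ so that this is less than half of the miss. For the resulting map the rule obeys (3) at every $n_j$. Adding linearly expanding coordinates gives the same conclusion for all $d\ge2$, and completes the proof of the theorem.
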